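\documentclass[11pt]{amsart}
\usepackage[all]{xy}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\can}{{\rm can}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mm}{\mathcal{M}}
\def\ot{\otimes}
\def\ul{\underline}

\begin{document}
\title[Galois group corings]{A short proof of the Structure Theorem for Galois group corings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the Structure Theorem of Caenepeel, Janssen and Wang for
$G$-comodules over a Galois group coring. Every such comodule embeds in an induced one, and
on induced comodules the counit of the relevant adjunction is the canonical map. A diagram
chase then gives the theorem, with no reduction to ordinary corings and no appeal to
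faithfully flat descent.
\end{abstract}

\maketitle

\section*{Introduction}
Galois corings, due to Brzezi\'nski \cite{Br}, bring descent theory and Hopf-Galois theory
into one framework. In order to treat Turaev's Hopf group coalgebras \cite{Tu} in the same
way, Caenepeel, Janssen and Wang \cite{CJW} introduced corings indexed by a group $G$. Their
main result is the Structure Theorem \cite[Theorem 5.12]{CJW}. It says that, for a flat
extension, the $G$-comodules are equivalent to the modules over the base ring precisely when
that ring consists of the coinvariants, the group coring is Galois, and the extension is
faithfully flat.

The classical proof of descent tensors the equalizer defining the coinvariants with a flat
module. For a $G$-comodule, the coinvariants lie in a product indexed by $G$, and tensoring
with a flat module need not preserve infinite products. In \cite{CJW} the problem is moved to
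the component of degree $e$. A Galois group coring is shown to be cofree, and the
$G$-comodules over a cofree group coring are shown to be equivalent to the comodules over its
degree $e$ part. Coinvariants and functors are compared across this equivalence. Finally the
Structure Theorem for ordinary corings is quoted from \cite{C}, where it is derived from
faithfully flat descent. Later, G\'omez-Torrecillas and Vercruysse \cite{GV} placed Galois
group corings within a theory of comonads in bicategories, which includes a generalization of
Beck's theorem. For the related setting of Hopf categories, a direct equalizer argument is
given in \cite{CF}; there, coinvariants are taken in one component at a time.

The aim of this note is to prove the Structure Theorem from the definitions, without any of
these intermediate results. Two short computations suffice. The first shows that, on an
induced comodule $X\ot_A\ul{\Cc}$, the counit of the adjunction is the canonical map tensored
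with $X$ (Lemma~\ref{le:ind}); it serves for both implications. The second shows that, in the
Galois case, the coaction maps $\rho_{e,\alpha}$ embed any $G$-comodule in an induced one
(Lemma~\ref{le:emb}). The rest is formal. Only the left exactness of the coinvariants functor
is needed, so the size of $G$ plays no role.

For ordinary corings, the method of testing the counit on injective or relatively injective
comodules, and then using flatness, is Wisbauer's; see \cite{W1} and \cite[4.1]{W2}. Our
contribution is to observe that Lemma~\ref{le:emb} makes this method apply directly to
$G$-comodules. The case $X=A$ of Lemma~\ref{le:ind} and the implication $2)\Rightarrow 1)$ of
the theorem are essentially the arguments of \cite[Prop.~5.7]{CJW} and \cite[Prop.~2.5]{C},
and the maps $\varepsilon_\alpha$ used below occur in \cite[Sec.~2]{CJW}. Passing from the
counit to the unit by a triangle identity is familiar from Beck's theorem.

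Section~\ref{se:1} contains the definitions, Section~\ref{se:2} the two lemmas, and
Section~\ref{se:3} the Structure Theorem. Section~\ref{se:4} records the consequence for Hopf
group coalgebras.

Rings have a unit, $e$ is the neutral element of $G$, and an identity map carries the name of
its object. We write $\Mm_B$ for the category of right $B$-modules. Recall that a flat left
$B$-module $A$ is faithfully flat if and only if $N\ot_BA=0$ implies $N=0$. In that case
$-\ot_BA$ reflects isomorphisms, as one sees by considering kernels and cokernels.

\section{Group corings and comodules}\label{se:1}
We use the definitions of \cite{CJW}. Let $A$ be a ring. A $G$-$A$-coring $\ul{\Cc}$ consists
of $A$-bimodules $\Cc_\alpha$, $\alpha\in G$, and bimodule maps
$\Delta_{\alpha,\beta}:\Cc_{\alpha\beta}\to\Cc_\alpha\ot_A\Cc_\beta$ and
$\varepsilon:\Cc_e\to A$, subject to
\begin{gather*}
(\Cc_\alpha\ot_A\Delta_{\beta,\gamma})\circ\Delta_{\alpha,\beta\gamma}
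=(\Delta_{\alpha,\beta}\ot_A\Cc_\gamma)\circ\Delta_{\alpha\beta,\gamma},\\
(\Cc_\alpha\ot_A\varepsilon)\circ\Delta_{\alpha,e}=\Cc_\alpha
=(\varepsilon\ot_A\Cc_\alpha)\circ\Delta_{e,\alpha}.
\end{gather*}
A right $G$-$\ul{\Cc}$-comodule $\ul{M}$, from now on called a comodule, consists of right
$A$-modules $M_\alpha$ and $A$-linear maps
$\rho_{\alpha,\beta}:M_{\alpha\beta}\to M_\alpha\ot_A\Cc_\beta$, subject to
\begin{gather}
(M_\alpha\ot_A\Delta_{\beta,\gamma})\circ\rho_{\alpha,\beta\gamma}
=(\rho_{\alpha,\beta}\ot_A\Cc_\gamma)\circ\rho_{\alpha\beta,\gamma},\label{eq:coass}\\
(M_\alpha\ot_A\varepsilon)\circ\rho_{\alpha,e}=M_\alpha.\label{eq:counit}
\end{gather}
Morphisms are families of $A$-linear maps $f_\alpha$ with
$\rho_{\alpha,\beta}\circ f_{\alpha\beta}=(f_\alpha\ot_A\Cc_\beta)\circ\rho_{\alpha,\beta}$,
and the resulting category is $\Mm^{G,\ul{\Cc}}$. A morphism is invertible exactly when its
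components are bijective.

Fix a grouplike family $\ul{x}$, that is, elements $x_\alpha\in\Cc_\alpha$ with
$$\Delta_{\alpha,\beta}(x_{\alpha\beta})=x_\alpha\ot_Ax_\beta,\qquad\varepsilon(x_e)=1.$$
Fix also a ring morphism
$$i:\ B\to T=A^{{\rm co}\ul{\Cc}}=\{a\in A\mid ax_\alpha=x_\alpha a\ \mbox{for all }\alpha\in G\}.$$
Since $B$ commutes with every $x_\alpha$, there are $A$-bimodule maps
$$\can_\alpha:\ A\ot_BA\to\Cc_\alpha,\qquad a\ot_Ba'\mapsto ax_\alpha a'.$$
The pair $(\ul{\Cc},\ul{x})$ is \emph{Galois} if, for $B=T$, all these maps are bijective. In
\cite{CJW} they are required to form an isomorphism of group corings, the source having the
Sweedler coring $A\ot_TA$ in each degree. This is the same condition, because the grouplike
identities say that the $\can_\alpha$ respect comultiplication and counit.

For $N\in\Mm_B$, let $F(N)$ be the comodule given by
$$F(N)_\alpha=N\ot_BA,\qquad\rho_{\alpha,\beta}(n\ot_Ba)=(n\ot_B1)\ot_Ax_\beta a.$$
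For a comodule $\ul{M}$, the coinvariants form the right $B$-module
$$K(\ul{M})=\Bigl\{\ul{m}\in\prod_{\alpha\in G}M_\alpha\ \Big|\
\rho_{\alpha,\beta}(m_{\alpha\beta})=m_\alpha\ot_Ax_\beta\ \mbox{for all }\alpha,\beta\in G\Bigr\}.$$
Both constructions are functorial, componentwise; $F$ and $K$ are the functors $F_7$ and $G_7$
of \cite{CJW}. Define $\eta_N:N\to KF(N)$ and $\zeta_{\ul{M}}:FK(\ul{M})\to\ul{M}$ by
$$\eta_N(n)=(n\ot_B1)_{\alpha\in G},\qquad\zeta_{\ul{M},\alpha}(\ul{m}\ot_Ba)=m_\alpha a.$$
Here $\zeta_{\ul{M}}$ is a comodule morphism because
$\rho_{\alpha,\beta}(m_{\alpha\beta}a)=m_\alpha\ot_Ax_\beta a$. The formulas show that $\eta$
and $\zeta$ are natural, and that
\begin{equation}\label{eq:tri}
\zeta_{F(N)}\circ F(\eta_N)=F(N),\qquad K(\zeta_{\ul{M}})\circ\eta_{K(\ul{M})}=K(\ul{M}).
\end{equation}
So $(F,K)$ is an adjoint pair with unit $\eta$ and counit $\zeta$. It is a pair of inverse
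equivalences if and only if $\eta$ and $\zeta$ are isomorphisms.

\section{Induced comodules}\label{se:2}
A right $A$-module $X$ induces a comodule $X\ot_A\ul{\Cc}$, with components $X\ot_A\Cc_\alpha$
and coaction maps $X\ot_A\Delta_{\alpha,\beta}$.

\begin{lemma}\label{le:ind}
The map $X\to K(X\ot_A\ul{\Cc})$, $y\mapsto(y\ot_Ax_\alpha)_{\alpha\in G}$, is an isomorphism
of right $B$-modules. It identifies $\zeta_{X\ot_A\ul{\Cc},\alpha}$ with $X\ot_A\can_\alpha$.
\end{lemma}

\begin{proof}
The map is well defined and $B$-linear since $\ul{x}$ is grouplike and commutes with $B$. It
is injective since $\varepsilon(x_e)=1$. If $\ul{w}$ is coinvariant, then
$$(X\ot_A\Delta_{e,\alpha})(w_\alpha)=w_e\ot_Ax_\alpha.$$
Applying $X\ot_A\varepsilon\ot_A\Cc_\alpha$ gives $w_\alpha=y\ot_Ax_\alpha$, where
$y=(X\ot_A\varepsilon)(w_e)$. This proves surjectivity. The counit now reads
$y\ot_Ba\mapsto y\ot_Ax_\alpha a$, which is $X\ot_A\can_\alpha$ on
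$X\ot_BA\cong X\ot_A(A\ot_BA)$.
\end{proof}

\begin{lemma}\label{le:emb}
Suppose that every $\can_\alpha$ is bijective, and let $\ul{M}$ be a comodule. The maps
$j_\alpha=\rho_{e,\alpha}$ form a morphism $j:\ul{M}\to M_e\ot_A\ul{\Cc}$, and each of them has
an $A$-linear left inverse.
\end{lemma}

\begin{proof}
That $j$ is a morphism is \eqref{eq:coass} for the triple $(e,\alpha,\beta)$. Since
$\can_\alpha$ is bijective, $ax_\alpha a'\mapsto aa'$ is a well-defined bimodule map
$\varepsilon_\alpha:\Cc_\alpha\to A$. Put
$$\lambda=\varepsilon_{\alpha^{-1}}\ot_A\varepsilon_\alpha:\ \Cc_{\alpha^{-1}}\ot_A\Cc_\alpha\to A.$$
The bimodule maps $\lambda\circ\Delta_{\alpha^{-1},\alpha}$ and $\varepsilon$ both send $x_e$
to $1$, and $x_e$ generates the bimodule $\Cc_e$, so they are equal. Using \eqref{eq:coass}
for the triple $(\alpha,\alpha^{-1},\alpha)$, and then \eqref{eq:counit}, we get
\begin{align*}
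(M_\alpha\ot_A\lambda)\circ(\rho_{\alpha,\alpha^{-1}}\ot_A\Cc_\alpha)\circ j_\alpha
&=\bigl(M_\alpha\ot_A(\lambda\circ\Delta_{\alpha^{-1},\alpha})\bigr)\circ\rho_{\alpha,e}\\
&=(M_\alpha\ot_A\varepsilon)\circ\rho_{\alpha,e}=M_\alpha.\qedhere
\end{align*}
\end{proof}

\section{Galois group corings}\label{se:3}

\begin{proposition}\label{pr:weak}
Let $A$ be flat as a left $B$-module. Then $\zeta$ is an isomorphism if and only if every
$\can_\alpha$ is bijective.
\end{proposition}

\begin{proof}
Necessity is Lemma~\ref{le:ind} for $X=A$. For sufficiency, take a comodule $\ul{M}$ and embed
it in $\ul{W}=M_e\ot_A\ul{\Cc}$ by Lemma~\ref{le:emb}. Because $j$ is a morphism, the coaction
of $\ul{W}$ passes to the quotients $Q_\alpha=W_\alpha/j_\alpha(M_\alpha)$, which thus form a
comodule $\ul{Q}$.

The sequence $0\to K(\ul{M})\to K(\ul{W})\to K(\ul{Q})$ is exact. Indeed, the only point to
check is that $\ul{m}\in\prod_\alpha M_\alpha$ is coinvariant whenever
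$(j_\alpha(m_\alpha))_\alpha$ is. In that case
$\rho_{\alpha,\beta}(m_{\alpha\beta})-m_\alpha\ot_Ax_\beta$ is killed by
$j_\alpha\ot_A\Cc_\beta$. This map has a left inverse, so the difference is zero.

As $A$ is flat, we obtain for each $\alpha$ a commutative diagram with exact rows
$$\xymatrix{
0\ar[r]&K(\ul{M})\ot_BA\ar[r]\ar[d]^{\zeta_{\ul{M},\alpha}}
&K(\ul{W})\ot_BA\ar[r]\ar[d]^{\zeta_{\ul{W},\alpha}}
&K(\ul{Q})\ot_BA\ar[d]^{\zeta_{\ul{Q},\alpha}}\\
0\ar[r]&M_\alpha\ar[r]^{j_\alpha}&W_\alpha\ar[r]&Q_\alpha.}$$
The middle vertical map is bijective by Lemma~\ref{le:ind}, so the left one is injective. This
conclusion holds for every comodule, in particular for $\ul{Q}$; hence the right vertical map
is injective too.

Now let $m\in M_\alpha$, and write $j_\alpha(m)=\zeta_{\ul{W},\alpha}(u)$. Since $j_\alpha(m)$
vanishes in $Q_\alpha$ and $\zeta_{\ul{Q},\alpha}$ is injective, $u$ vanishes in
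$K(\ul{Q})\ot_BA$. So $u$ is the image of some $v\in K(\ul{M})\ot_BA$, and
$\zeta_{\ul{M},\alpha}(v)=m$ because $j_\alpha$ is injective.
\end{proof}

We arrive at \cite[Theorem 5.12]{CJW}.

\begin{theorem}\label{th:main}
For a $G$-$A$-coring $\ul{\Cc}$, a grouplike family $\ul{x}$ and a ring morphism
$i:B\to T=A^{{\rm co}\ul{\Cc}}$, the two conditions below are equivalent.
\begin{enumerate}
\item The map $i$ is an isomorphism, $(\ul{\Cc},\ul{x})$ is Galois, and the left $B$-module
$A$ is faithfully flat.
\item The functors $F:\Mm_B\to\Mm^{G,\ul{\Cc}}$ and $K:\Mm^{G,\ul{\Cc}}\to\Mm_B$ are inverse
equivalences, and the left $B$-module $A$ is flat.
\end{enumerate}
\end{theorem}

\begin{proof}
$\ul{1)\Rightarrow 2)}$. We have $A\ot_BA=A\ot_TA$, so every $\can_\alpha$ is bijective, and
$\zeta$ is an isomorphism by Proposition~\ref{pr:weak}. Then \eqref{eq:tri} shows that
$\eta_N\ot_BA$ is bijective for every $N$. By faithful flatness, so is $\eta_N$.

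$\ul{2)\Rightarrow 1)}$. The bijection $\eta_B$ is the composite of $i$ with the injection
$T\to KF(B)$, $t\mapsto(t)_{\alpha\in G}$, so $i$ is bijective. Since $\zeta$ is an
isomorphism, Proposition~\ref{pr:weak} now shows that $(\ul{\Cc},\ul{x})$ is Galois. Finally,
$N\ot_BA=0$ gives $F(N)=0$ and $N\cong KF(N)=0$, so the flat module $A$ is faithfully flat.
\end{proof}

\begin{remark}
Inverses in $G$ were used only in Lemma~\ref{le:emb}, and they are needed. Replace $G$ by the
additive monoid of nonnegative integers, let $A=B$ be a field, and let $\Cc_\alpha=A$ and
$x_\alpha=1$ for all $\alpha$. Condition (1) holds. The comodules are the inverse sequences of
vector spaces, whereas every $F(N)$ is a constant sequence, so (2) fails.
\end{remark}

\section{Application to $\ul{H}$-comodule algebras}\label{se:4}
Let $\ul{H}$ be a Hopf $G$-coalgebra over a commutative ring. Let $A$ be a right
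$\ul{H}$-comodule algebra, with coaction maps
$a\mapsto a_{[0]}\ot a_{[1,\alpha]}\in A\ot H_\alpha$, and let $A^0$ be the subalgebra of
elements sent to $a\ot 1$ for all $\alpha$. By \cite[Sec.~10]{CJW}, the family
$(A\ot H_\alpha)_{\alpha\in G}$ is a $G$-$A$-coring with grouplike family $x_\alpha=1\ot1$ and
$T=A^0$. Its comodules are the relative group $(\ul{H},A)$-Hopf modules, and for $B=A^0$ its
canonical maps are
$$\can_\alpha:\ A\ot_{A^0}A\to A\ot H_\alpha,\qquad a\ot b\mapsto ab_{[0]}\ot b_{[1,\alpha]}.$$
With this dictionary, Proposition~\ref{pr:weak} and Theorem~\ref{th:main} read as follows; the
second assertion is the case $B=A^0$ of \cite[Prop.~10.5]{CJW}.

\begin{proposition}
Let $A$ be flat as a left $A^0$-module. The maps $K(\ul{M})\ot_{A^0}A\to M_\alpha$ are
bijective for all relative group Hopf modules $\ul{M}$ and all $\alpha\in G$ if and only if
all the $\can_\alpha$ are bijective. The functor $K$ is an equivalence with $\Mm_{A^0}$ if and
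only if, in addition, the left $A^0$-module $A$ is faithfully flat.
\end{proposition}

\end{document}
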